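\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbf{H}^2}
\newcommand{\Hbar}{\overline{\mathbf{H}}{}^2}
\newcommand{\Xhat}{\hat{\mathbf{X}}}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}(\R)}
\newcommand{\PSL}[1]{\mathrm{PSL}_{#1}(\R)}
\newcommand{\PGL}[1]{\mathrm{PGL}_{#1}(\R)}
\newcommand{\UT}{\mathrm{T}^1}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
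\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Compactifying geodesic flows above the hyperbolic disc]
{Compactifying geodesic flows and their path structures above the closed hyperbolic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mion-Mouton showed that the geodesic flow of a Schottky hyperbolic surface with large
generators extends, together with its two horocyclic line fields, to a closed three-manifold,
and he determined the dynamics of the extension. We give a short and elementary proof of this
theorem, valid for all non-compact convex cocompact surfaces. It rests on a one-line formula,
which extends the base-point map of $\UT\Hyp$ to a continuous map from the space of oriented
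flags of $\R^3$ to the closed hyperbolic disc. The closed three-manifold is obtained by pulling
back the usual compactification of the surface.
\end{abstract}

\maketitle

\section{Introduction}

The unit tangent bundle $\UT\Sigma$ of a complete hyperbolic surface carries two line fields
$E^s$ and $E^u$, tangent to the stable and unstable horocycles and invariant under the geodesic
flow $(g^t)$. They span a contact distribution. A pair of line fields with this last property is
called a \emph{path structure}, so that $(g^t)$ acts by automorphisms of the path structure
$\Lm_\Sigma=(E^s,E^u)$. When $\Sigma$ has funnels, most orbits leave every compact set, and one
would like to add points at infinity to which both the flow and the structure extend smoothly.
This was achieved by Mion-Mouton in \cite{MM}, at the end of a study of the dynamics of
$\PGL{3}$ and of its Schottky subgroups on the flag space. The purpose of this paper is to show
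that plane hyperbolic geometry is enough.

\subsection{The compactification theorem}

Let $M$ be a closed three-manifold, $\Lm=(E^\alpha,E^\beta)$ a path structure on $M$, and
$(\varphi^t)$ a flow preserving $E^\alpha$ and $E^\beta$. A \emph{copy} of
$(\UT\Sigma,\Lm_\Sigma,g^t)$ in $M$ is the image of an open embedding $\UT\Sigma\to M$ carrying
$E^s$, $E^u$ and $(g^t)$ to $E^\alpha$, $E^\beta$ and $(\varphi^t)$. If there is such a copy,
$(M,\Lm,\varphi^t)$ is called in \cite{MM} a \emph{geometrico-dynamical compactification}. We
write $E^c$ for the direction of the flow away from its fixed points. The \emph{exponential
growth rates} at $p\in M$ are the limits
\[
\lambda_*^\pm(p)=\lim_{t\to\pm\infty}\frac1t\ln\norm{\Df_p\varphi^t|_{E^*}},
\qquad *\in\{c,\alpha,\beta\},
\]
when they exist. They do not depend on the Riemannian metric chosen on $M$.

\begin{theoremintro}\label{thmA}
Let $\Sigma$ be a non-compact, orientable, convex cocompact hyperbolic surface.
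\begin{enumerate}
\item There is a connected geometrico-dynamical compactification $(M,\Lm,\varphi^t)$ with four
disjoint copies of $(\UT\Sigma,\Lm_\Sigma,g^t)$, the complement of which is a finite union of
tori.
\item The fixed points of $(\varphi^t)$ form three disjoint sets $\cC^-$, $\Delta$ and $\cC^+$,
each made of finitely many circles. The set $\cW^\pm$ of those $v\in\UT\Sigma$ for which
$g^t(v)$ leaves every compact set as $t\to\pm\infty$ is open and dense. In each of the four
copies of $\cW^\pm$, the maps $\varphi^t$ converge as $t\to\pm\infty$, uniformly on compact
sets, to a continuous map with values in $\cC^\pm$. For $t\neq0$, $\varphi^t$ is
non-conservative: it preserves no finite measure of full support.
\item In each of the four copies,
\[
(\lambda_c^+,\lambda_\alpha^+,\lambda_\beta^+)=(-\tfrac12,-\tfrac12,0)\text{ on }\cW^+,
\qquad
(\lambda_c^-,\lambda_\alpha^-,\lambda_\beta^-)=(\tfrac12,0,\tfrac12)\text{ on }\cW^-.
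\]
\end{enumerate}
\end{theoremintro}

\begin{remark}
These are the conclusions of \cite[Theorem A]{MM}. The surfaces treated there are the quotients
of $\Hyp$ by $\langle h_1^{r_1},\dots,h_d^{r_d}\rangle$, where the $h_j\in\PSL{2}$ are hyperbolic
with pairwise distinct fixed points and the $r_j$ are large enough. Such generators pair $2d$
half-planes with disjoint closures in $\Hbar$. They generate a classical Fuchsian Schottky
group, which is convex cocompact with non-compact quotient. Theorem \ref{thmA} therefore covers
all these surfaces.
\end{remark}

The manifold $M$ is built in Proposition \ref{propclosed}. The first claim and the description of
the fixed points are Proposition \ref{propgeometry}, and the rest of Theorem \ref{thmA} is
Proposition \ref{propdynamics}.

\subsection{Essential automorphisms}

A few more lines, in Paragraph \ref{ssessential}, give \cite[Theorem B]{MM}. Its last assertion,
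which is stated in \cite{MM} for the whole flow, is obtained here for each $\varphi^t$.

\begin{theoremintro}\label{thmB}
For $t\neq0$, the diffeomorphism $\varphi^t$ is neither equicontinuous nor partially hyperbolic,
and it preserves no continuous line field transverse to $E^\alpha\oplus E^\beta$.
\end{theoremintro}

\subsection{Extending the base-point map}

A unit tangent vector of $\Hyp$ is, up to sign, a pair of vectors $u,w\in\R^2$ with
$\det(u,w)=1$. Its base point is $[iu+w]\in\Hyp\subset\C\mathbf{P}^1$. We make both expressions
homogeneous by attaching a scalar $a$ to $u$ and a scalar $b$ to $w$:
\[
\det(u,w)=ab,\qquad f=[ibu+aw].
\]
The equation defines the space $\Xhat$ of oriented flags of $\R^3$, and the four copies of
Theorem \ref{thmA} correspond to the signs of $a$ and $b$. The main observation is that $f$
defines a continuous $\SL{2}$-equivariant map from the whole of $\Xhat$ to $\Hbar$ (Lemma
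\ref{lemprojection}). Since $\Xhat$ is compact, a proper cocompact action on an open subset of
$\Hbar$ pulls back to a proper cocompact action on an open subset of $\Xhat$.

\subsection{Relations with earlier work}

The manifold we obtain is the one of \cite{MM} (see Paragraph \ref{sskleinian}). The passage to
oriented flags, the flow, and the use of a linearizing chart to read the growth rates all come
from that paper. The open orbit of $\SL{2}$ in the flag space was used before by Barbot
\cite{Barbot} for closed surfaces, and Frances \cite{Frances} gave an analogous compactification
in conformal Lorentzian geometry.

In \cite{MM}, properness and cocompactness are derived from a classification of the diverging
sequences of $\PGL{3}$, a ping-pong with genus two handlebodies, and an identification of the
resulting limit set. As pointed out there, one may instead invoke the theory of domains of
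discontinuity of Anosov representations \cite{GW,KLP} (see \cite{ST} for oriented flags), which
also applies without large generators. These are the only two routes we know of in the
literature. Here Lemma \ref{lemprojection} replaces either of them, and no result from these
papers is used.

Equivariant maps from domains of discontinuity to $\Hyp$ are a known tool for finding the
topology of their quotients; see Davalo \cite{Davalo} and
Alessandrini--Maloni--Tholozan--Wienhard \cite{AMTW}. The closest precedent for $f$ is the
$\PSL{2}$-equivariant projection of \cite{AMTW} from the Lagrangian Grassmannian of $\C^4$ to
$\Hbar$. In our situation the part of the map lying above $\partial\Hyp$ is what produces the
compactification.

\subsection*{Notations and conventions}

We set $G=\SL{2}$. For $u,w\in\R^2$, $(u|w)$ is the matrix with columns $u$ and $w$, and
$u\wedge w$ is its determinant. For $z\in\C^2\setminus\{0\}$ we write
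$[z]=z_1/z_2\in\C\cup\{\infty\}$. The hyperbolic plane $\Hyp$ is the upper half-plane, with
boundary $\partial\Hyp=\R\cup\{\infty\}$ and closure $\Hbar$. For positive functions of $t\geq0$,
$A\asymp B$ means that $A/B$ and $B/A$ are bounded.

\section{The flag space above the hyperbolic disc}

\subsection{Hyperbolic surfaces}\label{sssurfaces}

We identify $\UT\Hyp$ with $G/\{\pm\id\}$ as usual: $h=(u|w)$ is the initial velocity of the
geodesic $t\mapsto h(\e^ti)=[i\e^tu+w]$, which runs from $[w]$ to $[u]$. The opposite vector is
$(w|{-u})$, and
\begin{equation}\label{eqgeodesic}
g^t(u|w)=(\e^{t/2}u\,|\,\e^{-t/2}w).
\end{equation}
The stable horocycles $s\mapsto(u|w+su)$ are the curves on which $u$ is constant, and the
unstable horocycles are those on which $w$ is constant.

Let $\Sigma=\Gbar\backslash\Hyp$, with $\Gbar\subset\PSL{2}$ discrete and torsion-free, and let
$\Gamma\subset G$ be the preimage of $\Gbar$, so that $\UT\Sigma=\Gamma\backslash G$. Let
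$\Lambda\subset\partial\Hyp$ be the limit set and $D=\Hbar\setminus\Lambda$. From now on $\Sigma$
is non-compact and \emph{convex cocompact}, the latter meaning that $\Gbar$ is finitely generated
and has no parabolic element. We only use the following textbook facts (see
\cite[Chapters 5, 8 and 10]{Beardon} and \cite[Chapter 12]{Ratcliffe}).
\begin{itemize}
\item[(F1)] $\Lambda$ is closed and has empty interior in $\partial\Hyp$.
\item[(F2)] $\Gbar$ acts freely, properly and cocompactly on $D$. The quotient $\Sbar$ is a compact
surface with interior $\Sigma$, bounded by $k\geq1$ circles, one for each funnel.
\item[(F3)] A geodesic ray ending in $\Lambda$ has a relatively compact image in $\Sigma$, since
this image stays at bounded distance from the compact convex core.
\end{itemize}

\subsection{The space of oriented flags}

Let
\[
\Xhat=\bigl\{[u,a;w,b]\ \big|\ u\wedge w=ab\bigr\}\subset\mathbf{S}^2\times\mathbf{S}^2,
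\]
where $(u,a)$ and $(w,b)$ are non-zero vectors of $\R^2\times\R$, each taken up to its own
\emph{positive} factor. The non-degenerate pairing $u\wedge w-ab$ turns $(w,b)$ into a linear form
vanishing on $(u,a)$. A point of $\Xhat$ is thus a half-line of $\R^3$ together with a cooriented
plane containing it. In particular $\Xhat$ is a closed three-manifold, and its two projections to
$\mathbf{S}^2$ are circle bundles, preserved by the transitive action of $\SL{3}$. Let $E^\alpha$
be tangent to the circles on which the half-line of $(u,a)$ is constant, and $E^\beta$ to those on
which the half-line of $(w,b)$ is constant.

For $h\in G$ and $t\in\R$ we set
\begin{align}
h\cdot[u,a;w,b]&=[hu,a;hw,b],\notag\\
\psi^t[u,a;w,b]&=[\e^{t/2}u,a;\e^{-t/2}w,b]=[u,\e^{-t/2}a;\e^{-t/2}w,b],\label{eqflow}\\
\sigma[u,a;w,b]&=[w,b;-u,a].\notag
\end{align}
The action of $G$ and the flow $(\psi^t)$ commute, and they preserve $E^\alpha$ and $E^\beta$. The
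diffeomorphism $\sigma$ commutes with $G$, exchanges $E^\alpha$ and $E^\beta$, and satisfies
$\sigma\psi^t=\psi^{-t}\sigma$. It will reduce every statement about the past to one about the
future.

\begin{lemma}\label{lemchart}
The open set $\{u\neq0,\ b\neq0\}$ is covered by invariant charts, with coordinates $(x,y,z)$
ranging over $\R^3$, in which
\[
\psi^t=\Diag(1,\e^{-t/2},\e^{-t/2}),\qquad E^\alpha=\R\,\partial_z,\qquad
E^\beta=\R(\partial_x-z\,\partial_y).
\]
The pair $(E^\alpha,E^\beta)$ is a path structure on $\Xhat$.
\end{lemma}

\begin{proof}
For $\delta=\pm1$, normalizing $u_1=1$ and $b=\delta$ shows that
\[
(x,y,z)\mapsto[(1,x),\delta y;(z,y+xz),\delta]
\]
is a diffeomorphism from $\R^3$ onto $\{u_1>0,\ \delta b>0\}$. The formula for $\psi^t$ follows
from \eqref{eqflow}. Along $E^\alpha$ the functions $x$ and $y$ are constant, and along $E^\beta$
the functions $z$ and $y+xz$ are. This gives the two other formulas. The translates of these two
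charts by $G$ cover $\{u\neq0,\ b\neq0\}$. In a chart, $E^\alpha\oplus E^\beta$ is the kernel of the
contact form $dy+z\,dx$. By homogeneity it is a contact distribution on all of $\Xhat$.
\end{proof}

\subsection{The projection to the closed disc}

Define $f\colon\Xhat\to\Hbar$ by
\begin{equation}\label{eqf}
f[u,a;w,b]=
\begin{cases}
[iu/a+w/b]\in\Hyp&\text{if }ab\neq0,\\
[u]\in\partial\Hyp&\text{if }a=0,\\
[w]\in\partial\Hyp&\text{if }b=0.
\end{cases}
\end{equation}
In the first case $(u/a\,|\,w/b)$ belongs to $G$, and $f$ is the base point of this unit vector.
It lies on the geodesic joining $[w]$ to $[u]$. If $a=0$ then $u\neq0$, and if $b=0$ then
$w\neq0$, so the other two cases make sense. They agree when $a=b=0$, because then $u\wedge w=0$.

\begin{lemma}\label{lemprojection}
The map $f$ is $G$-equivariant and continuous.
\end{lemma}

\begin{proof}
Equivariance is clear from \eqref{eqf}. On the open set $\{(a,b)\neq(0,0)\}$ the vector $ibu+aw$
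is non-zero and $f=[ibu+aw]$, in each of the three cases. So $f$ is continuous there.

Let $p$ be a point where $a=b=0$. By equivariance we may assume that $f(p)=0$. Near $p$, $[u]$ and
$[w]$ are continuous real-valued functions, which vanish at $p$. The value of $f$ is either one of
these two numbers or a point of the half-circle joining them. Hence
$|f|\leq\max(|[u]|,|[w]|)$ near $p$, and $f$ is continuous at $p$.
\end{proof}

\section{The compactified geodesic flow}

\subsection{A closed three-manifold}

Let $\Omega=f^{-1}(D)$. This set is open and $\Gamma$-invariant by Lemma \ref{lemprojection}. It is
also invariant under $(\psi^t)$ and $\sigma$, since
\begin{equation}\label{eqcomplement}
\Xhat\setminus\Omega=\{a=0,\ [u]\in\Lambda\}\cup\{b=0,\ [w]\in\Lambda\}.
\end{equation}

\begin{proposition}\label{propclosed}
The action of $\Gamma$ on $\Omega$ is proper, cocompact and free.
\end{proposition}

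\begin{proof}
We pull back the three properties of (F2). If $K\subset\Omega$ is compact, then so is
$f(K)\subset D$. If $\gamma K$ meets $K$ then $\gamma f(K)$ meets $f(K)$, which happens for only
finitely many $\gamma\in\Gamma$. The action is thus proper.

Let $L\subset D$ be a compact set with $\Gamma L=D$. Then $f^{-1}(L)$ is closed in $\Xhat$, hence
compact, and $\Gamma f^{-1}(L)=\Omega$. The action is thus cocompact.

An element of $\Gamma$ fixing $p=[u,a;w,b]\in\Omega$ fixes $f(p)\in D$, so it is $\pm\id$. If $-\id$
fixed $p$, then $-u$ and $-w$ would be positive multiples of $u$ and $w$. This would force
$u=w=0$, hence $ab\neq0=u\wedge w$, which is impossible. The action is thus free.
\end{proof}

The quotient $M=\Gamma\backslash\Omega$ is therefore a closed three-manifold. It inherits a path
structure $\Lm=(E^\alpha,E^\beta)$, a flow of automorphisms $(\varphi^t)$ induced by $(\psi^t)$, and
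a diffeomorphism still denoted by $\sigma$.

\subsection{The four copies and the tori at infinity}

A $\Gamma$-invariant condition on $[u,a;w,b]\in\Omega$ defines a subset of $M$. In this way we set,
for $\varepsilon,\delta\in\{\pm1\}$,
\begin{gather*}
N_{\varepsilon,\delta}=\{\varepsilon a>0,\ \delta b>0\},\qquad\cT^+=\{a=0\},\qquad\cT^-=\{b=0\},\\
\cC^+=\{w=0\},\qquad\cC^-=\{u=0\},\qquad\Delta=\{a=b=0\}=\cT^+\cap\cT^-.
\end{gather*}
If $w=0$, then $b\neq0$ and thus $a=0$. Hence $\cC^+\subset\cT^+\setminus\cT^-$, and likewise
$\cC^-\subset\cT^-\setminus\cT^+$. In particular $\cC^-$, $\Delta$ and $\cC^+$ are pairwise disjoint.
The map $\sigma$ exchanges $\cT^+$ with $\cT^-$, $\cC^+$ with $\cC^-$, and $N_{\varepsilon,\delta}$
with $N_{\delta,\varepsilon}$.

\begin{proposition}\label{propgeometry}\leavevmode
\begin{enumerate}
\item The $N_{\varepsilon,\delta}$ are four disjoint copies of $(\UT\Sigma,\Lm_\Sigma,g^t)$, and the
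complement of their union is $\cT^+\cup\cT^-$.
\item Each of $\cT^+$ and $\cT^-$ consists of $k$ disjoint tori, and each of $\cC^-$, $\Delta$ and
$\cC^+$ of $2k$ disjoint circles.
\item The set of fixed points of $(\varphi^t)$ is $\cC^-\cup\Delta\cup\cC^+$.
\item $M$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The map
\[
\iota_{\varepsilon,\delta}\colon(u|w)\in G\mapsto[\varepsilon u,\varepsilon;\delta w,\delta]
\]
is a $G$-equivariant diffeomorphism onto the subset $\{\varepsilon a>0,\ \delta b>0\}$ of $\Xhat$,
with inverse $[u,a;w,b]\mapsto(u/a\,|\,w/b)$. Its image lies in $\Omega$ by \eqref{eqcomplement}. It
conjugates \eqref{eqgeodesic} to \eqref{eqflow}, and it sends the curves with constant $u$
(respectively $w$) to curves tangent to $E^\alpha$ (respectively $E^\beta$). Dividing by $\Gamma$
gives the four copies, whose complement is $\{ab=0\}$.

2. The group $\Gamma$ acts freely and properly on the set of half-lines $\R_{>0}u\subset\R^2$ with
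$[u]\notin\Lambda$, and the quotient is $\partial\Sbar$. The first projection of $\Xhat$ makes
$\Omega\cap\{a=0\}$ an equivariant circle bundle over this set. So $\cT^+$ is a circle bundle over
the $k$ circles of $\partial\Sbar$. The equivariant formulas
\[
[u,0;0,1],\qquad[u,0;0,-1],\qquad[u,0;u,0],\qquad[u,0;-u,0]
\]
define four disjoint sections of it. The first two make up $\cC^+$ and the last two make up
$\Delta$. The cyclic order of three disjoint sections orients the fibres, so that each component
of $\cT^+$ is a torus. Applying $\sigma$ gives the claims on $\cT^-$ and $\cC^-$.

3. The fixed points of a flow are the zeros of its generator. Since $\Omega\to M$ is a covering,
those of $(\varphi^t)$ are the images of those of $(\psi^t)$ in $\Omega$. By \eqref{eqflow}, a point
is fixed by $(\psi^t)$ exactly when one of $u,a$ vanishes and one of $w,b$ vanishes. This means that
$u=0$, or $w=0$, or $a=b=0$.

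4. The four copies are connected, and their union is dense by the first two claims. The function
$a$ changes sign across $\cT^+$, which contains points with either sign of $b$. So
$N_{1,\delta}$ and $N_{-1,\delta}$ lie in the same component of $M$. Applying $\sigma$, so do
$N_{\varepsilon,1}$ and $N_{\varepsilon,-1}$.
\end{proof}

\subsection{Escaping orbits and proof of Theorem \ref{thmA}}

Consider the open subset
\[
B=\{u\neq0,\ b\neq0,\ [u]\notin\Lambda\}
\]
of $\Xhat$. It is invariant under $\Gamma$ and $(\psi^t)$, and it lies in $\Omega$ by
\eqref{eqcomplement}. Let $\cB^+$ be its image in $M$, and let $\cB^-=\sigma(\cB^+)$. We fix a
Riemannian metric on $M$.

\begin{proposition}\label{propdynamics}\leavevmode
\begin{enumerate}
\item $\cW^\pm$ is open and dense in $\UT\Sigma$, and its copy in $N_{\varepsilon,\delta}$ is
$\cB^\pm\cap N_{\varepsilon,\delta}$. In particular $\cB^\pm$ is dense in $M$.
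\item As $t\to\pm\infty$, $\varphi^t$ converges uniformly on compact subsets of $\cB^\pm$ to a
continuous map $\Phi_\pm\colon\cB^\pm\to\cC^\pm$.
\item For $t\neq0$, $\varphi^t$ preserves no finite measure of full support.
\item For $p\in\cB^+$ and $q\in\cB^-$ we have, as functions of $t\geq0$,
\begin{align*}
\norm{\Df_p\varphi^t|_{E^c}}&\asymp\e^{-t/2},&
\norm{\Df_p\varphi^t|_{E^\alpha}}&\asymp\e^{-t/2},&
\norm{\Df_p\varphi^t|_{E^\beta}}&\asymp1,\\
\norm{\Df_q\varphi^{-t}|_{E^c}}&\asymp\e^{-t/2},&
\norm{\Df_q\varphi^{-t}|_{E^\alpha}}&\asymp1,&
\norm{\Df_q\varphi^{-t}|_{E^\beta}}&\asymp\e^{-t/2},
\end{align*}
the estimates on $E^c$ being meant at points that are not fixed.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sigma\circ\iota_{\varepsilon,\delta}(u|w)=\iota_{\delta,\varepsilon}(w|{-u})$, the map
$\sigma$ acts on the copies by reversing unit vectors, and it exchanges $\cW^+$ and $\cW^-$. It also
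reverses the flow, exchanges $E^\alpha$ and $E^\beta$, and distorts the metric by a bounded factor.
It is thus enough to treat positive times.

1. If $[u]\notin\Lambda$, the geodesic of $\Sigma$ defined by $(u|w)$ converges to a point of
$\partial\Sbar$, and it leaves every compact subset of $\Sigma$. If $[u]\in\Lambda$, it stays in a
compact set for $t\geq0$ by (F3). Hence $\cW^+=\Gamma\backslash\{(u|w)\mid[u]\notin\Lambda\}$, whose
copy is $\cB^+\cap N_{\varepsilon,\delta}$. This set is open and dense by (F1), because
$(u|w)\mapsto[u]$ is continuous and open.

2. The map
\[
R\colon[0,1]\times B\to B,\qquad R(s,[u,a;w,b])=[u,sa;sw,b]
\]
is well defined and continuous, including at $s=0$, because $u\neq0$ and $b\neq0$. It is
$\Gamma$-equivariant and induces a continuous map $\bar R\colon[0,1]\times\cB^+\to\cB^+$. By
\eqref{eqflow}, $\varphi^t=\bar R(\e^{-t/2},\cdot)$ on $\cB^+$ for $t\geq0$, while
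$\Phi_+=\bar R(0,\cdot)$ takes its values in $\cC^+$. The claim follows from the uniform continuity of
$\bar R$ on $[0,1]\times K$, for $K\subset\cB^+$ compact.

3. Let $K\subset\cB^+\setminus\cC^+$ be a compact set with non-empty interior. By the second claim,
$\varphi^{nt}(K)$ is disjoint from $K$ for all large $n$. By Poincar\'e's recurrence theorem, $K$ is
negligible for every finite $\varphi^t$-invariant measure.

4. Lift $p$ to $\hat p\in B$, with coordinates $(x,y,z)$ in a chart of Lemma \ref{lemchart}. The
positive orbit of $\hat p$ lies in the segment
$R([0,1]\times\{\hat p\})=\{(x,sy,sz)\mid0\leq s\leq1\}$, which is a compact subset of $\Omega$.
Along this segment the metric lifted from $M$ is comparable to the Euclidean metric of the chart,
so we may use the latter. The lines $E^\alpha=\R\,\partial_z$ and
$E^c=\R(y\,\partial_y+z\,\partial_z)$ lie in the plane on which $\Diag(1,\e^{-t/2},\e^{-t/2})$ is the
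multiplication by $\e^{-t/2}$. The generator $(1,-z,0)$ of $E^\beta$ is sent to $(1,-\e^{-t/2}z,0)$,
whose norm stays between $1$ and $\sqrt{1+z^2}$.
\end{proof}

Taking logarithms in the last claim gives the announced growth rates. Together with Propositions
\ref{propclosed} and \ref{propgeometry}, this proves Theorem \ref{thmA}.

\subsection{Proof of Theorem \ref{thmB}}\label{ssessential}

We may assume that $t>0$. For $p\in\cB^+\setminus\cC^+$, the points $p$ and $\Phi_+(p)$ are distinct,
and the distance between their images by $\varphi^{nt}$ tends to $0$ as $n\to+\infty$. The iterates
$\varphi^{-nt}$ are therefore not equicontinuous.

A partially hyperbolic diffeomorphism has an expanded direction at each of its fixed points. At a
point of $\cC^+$, however, the eigenvalues of $\Df\varphi^t$ are $1$, $\e^{-t/2}$ and $\e^{-t/2}$ by
Lemma \ref{lemchart}.

Suppose finally that $\varphi^t$ preserves a continuous line field $F$ transverse to
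$E^\alpha\oplus E^\beta$. Let $Z$ be the generator of the flow, and let $Z_\beta$ be its component
along $E^\beta$ in the splitting $F\oplus E^\alpha\oplus E^\beta$. The vector field $Z_\beta$ is
continuous and $\varphi^t$-invariant, and it vanishes on $\cC^+$. For $p\in\cB^+$ we get
\[
\Df_p\varphi^{nt}(Z_\beta(p))=Z_\beta(\varphi^{nt}(p))\longrightarrow Z_\beta(\Phi_+(p))=0.
\]
Since $\norm{\Df_p\varphi^{nt}|_{E^\beta}}$ is bounded away from $0$, this forces $Z_\beta(p)=0$. By
density, $Z_\beta$ vanishes on $M$. Now on $\{b=0\}$ the flow does not move the half-line of
$(w,b)$, so that $Z=Z_\beta$ on $\cT^-$. Every point of the tori $\cT^-$ would then be fixed, which
contradicts Proposition \ref{propgeometry}. \qed

\subsection{About the original construction}\label{sskleinian}

Allowing negative factors in the definition of $\Xhat$ gives the space $\mathbf{X}$ of unoriented
flags, through which $f$ factors. Let us see $\partial\Hyp$ as the projective line $\{a=0\}$ of
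$\R\mathbf{P}^2$. The fibre of $f$ in $\mathbf{X}$ over $\xi\in\partial\Hyp$ is then a bouquet of two
circles: the flags whose point is $\xi$, and the flags whose line joins $\xi$ to $[0:0:1]$. For
$\xi\in\Lambda$ these are the bouquets removed in \cite[\S4.2]{MM}. For the surfaces considered
there, our compactification is thus the same.

The proof of Proposition \ref{propclosed} also applies in $\mathbf{X}$ to any subgroup
$\Gamma_0\subset G$ projecting isomorphically onto $\Gbar$. The subset $\{ab\neq0\}$ of $\mathbf{X}$
is a single copy of $G$. We obtain a closed Kleinian path structure in which $\Gamma_0\backslash G$
is open and dense, which is the first assertion of \cite[Theorem C]{MM}. The description of this
manifold by surgeries, and the results of \cite{MM} on Schottky subgroups of $\PGL{3}$ that are not
contained in $\SL{2}$, play no role in the proof above and are not reproved here.

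\begin{thebibliography}{AMTW23}

\bibitem[AMTW23]{AMTW}
Daniele Alessandrini, Sara Maloni, Nicolas Tholozan and Anna Wienhard.
\newblock Fiber bundles associated with Anosov representations.
\newblock arXiv:2303.10786, 2023.

\bibitem[Bar01]{Barbot}
Thierry Barbot.
\newblock Flag structures on Seifert manifolds.
\newblock {\em Geometry \& Topology}, 5:227--266, 2001.

\bibitem[Bea83]{Beardon}
Alan F. Beardon.
\newblock {\em The geometry of discrete groups}.
\newblock Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[Dav23]{Davalo}
Colin Davalo.
\newblock Nearly geodesic immersions and domains of discontinuity.
\newblock arXiv:2303.11260, 2023.

\bibitem[Fra05]{Frances}
Charles Frances.
\newblock Sur les vari\'et\'es lorentziennes dont le groupe conforme est essentiel.
\newblock {\em Mathematische Annalen}, 332(1):103--119, 2005.

\bibitem[GW12]{GW}
Olivier Guichard and Anna Wienhard.
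\newblock Anosov representations: domains of discontinuity and applications.
\newblock {\em Inventiones Mathematicae}, 190(2):357--438, 2012.

\bibitem[KLP18]{KLP}
Michael Kapovich, Bernhard Leeb and Joan Porti.
\newblock Dynamics on flag manifolds: domains of proper discontinuity and cocompactness.
\newblock {\em Geometry \& Topology}, 22(1):157--234, 2018.

\bibitem[MM21]{MM}
Martin Mion-Mouton.
\newblock Geometrical compactifications of geodesic flows and path structures.
\newblock arXiv:2112.02900, 2021.

\bibitem[Rat06]{Ratcliffe}
John G. Ratcliffe.
\newblock {\em Foundations of hyperbolic manifolds}, second edition.
\newblock Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem[ST18]{ST}
Florian Stecker and Nicolaus Treib.
\newblock Domains of discontinuity in oriented flag manifolds.
\newblock arXiv:1806.04459, 2018.

\end{thebibliography}

\end{document}
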